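\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\bb}{\mathbf}
\newcommand{\cc}{\mathscr}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bbe}{\boldsymbol\beta}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bth}{\boldsymbol\theta}
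\DeclareMathOperator{\vol}{vol}

\title[Soluble fibres on generalised Ch\^atelet varieties]
{A short proof of the local solubility asymptotic for generalised
Ch\^atelet varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G05, 11N37, 11P55}

\begin{document}

\begin{abstract}
Destagnol, Lyczak and Sofos counted the points of bounded height in
projective space at which a product of forms in many variables is a norm
from a quadratic field. We give a short proof of their asymptotic formula,
under the same hypotheses and with a smaller error term. One factorisation,
performed first over the integers and then over the $p$-adic integers,
yields both the count and the leading constant, and no sieve is needed.
We also derive the circle method input from published results.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

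Serre~\cite{Serre90} asked how often a conic varying in a family has a
rational point. The answer predicted by Loughran--Rome--Sofos~\cite{LRS}
involves the volume of an adelic set cut out by the subordinate Brauer group
of Loughran~\cite{Loughran}. Ramified classes in this group impose conditions
that link infinitely many primes. Destagnol--Lyczak--Sofos~\cite{DLS} proved
an asymptotic formula in which such conditions occur. The purpose of this
paper is to prove it more simply.

\subsection*{Counting result}
Let $d,n,R$ be positive integers with $dR$ even and
\begin{equation}\label{eq:variables}
n+1>d2^dR+R.
\end{equation}
Let $f_1,\ldots,f_R\in\Z[x_0,\ldots,x_n]$ be forms of degree $d$ whose
Jacobian matrix has rank $R$ at every common zero in
$\CC^{n+1}\setminus\{\bb 0\}$. Fix a square-free integer $D\neq1$.
We represent points of $\mathbb P^n(\Q)$ by primitive integer vectors, put
$H(\bb t)=\max_j|t_j|^{n+1}$, and define
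\[
N(B)=\#\{\bb t\in\mathbb P^n(\Q): H(\bb t)\leq B,\
f_1(\bb t)\cdots f_R(\bb t)\text{ is a norm from }\Q(\sqrt D)\}.
\]
Call $\bb s\in\{-1,1\}^R$ \emph{admissible} if $D>0$ or $s_1\cdots s_R=1$.

\begin{theorem}\label{thm:main}
There is $c=c(\bb f)>0$ such that for $B\geq3$ we have
\[
N(B)=\frac\gamma2\,\frac{(n+1)^{R/2}}{\zeta(n+1)}
\left(\frac2{\sqrt{\pi d}}\right)^R\frac B{(\log B)^{R/2}}
+O\left(\frac B{(\log B)^{R/2+c}}\right).
\]
Here $\gamma=\sum_{\bb s}\gamma(\bb s)\gamma_\infty(\bb s)$, the sum being
over admissible $\bb s$, with
\[
\gamma_\infty(\bb s)=\vol\{\bb t\in[-1,1]^{n+1}:s_if_i(\bb t)>0\ \forall i\}
\]
and
\[
\gamma(\bb s)=\lim_{T\to\infty}
\Bigg[\prod_{p\leq T}\Big(1-\frac1p\Big)^{-\frac R2}\mu_p\Bigg]
\Bigg\{\bb t\in\prod_{p\leq T}\Z_p^{n+1}:
\begin{array}{l}
(D,f_1(\bb t)\cdots f_R(\bb t))_p=1\ \forall p\leq T,\\[1mm]
\Big(\frac D{s_if_i(\bb t)/\prod_{p\leq T}p^{v_p(f_i(\bb t))}}\Big)=1\
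\forall i
\end{array}\Bigg\},
\]
where $\mu_p$ is the Haar probability measure on $\Z_p^{n+1}$,
$(\cdot,\cdot)_p$ is the Hilbert symbol over $\Q_p$ and $(\frac D\cdot)$ is
the Kronecker symbol. In particular, these limits exist.
\end{theorem}

\begin{remark}[Error term]
This is \cite[Theorem 1.1]{DLS}, with the saving $(\log\log\log B)^{-A}$
obtained there replaced by $(\log B)^{-c}$.
\end{remark}

\begin{remark}[Leading constant]
Outside a null set, the argument of the Kronecker symbol is a unit of
$\prod_{p\leq T}\Z_p$. For $T\geq8|D|$ the symbol is evaluated at any
positive integer congruent to this unit modulo $8D$. The agreement of the
constant with the prediction of~\cite{LRS} is a separate result, for which
see \cite[\S5]{DLS}.
\end{remark}

\subsection{Proving Theorem~\ref{thm:main} by removing the split primes}
As in~\cite{DLS}, the circle method reduces the problem to the distribution
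of the vectors $\bnu\in\Z^R$ for which $\nu_1\cdots\nu_R$ is a norm. This
condition couples the coordinates. In~\cite{DLS} they are separated by
discarding, with the large sieve, the vectors in which two coordinates share
a prime beyond a slowly growing threshold, or in which one coordinate is
divisible by a high power of a small prime. The truncations must later be
removed from the constant, whose convergence needs its own proof.

We separate the coordinates exactly. To count in progressions modulo $q$,
write $|\nu_i|=u_im_i$, where $m_i$ collects the prime factors that split in
$\Q(\sqrt D)$ and do not divide $q$. The norm condition forces
$u_1\cdots u_R$ to be a square away from $q$, so that the sum of
$(u_1\cdots u_R)^{-2/3}$ over all possible $\bb u$ converges. Given $\bb u$,
the $m_i$ are subject only to congruences modulo $q$, and can be counted one
at a time. The same factorisation in $\prod_{p\leq T}\Z_p$ evaluates the
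adelic volume and visibly gives the same series. This replaces the general
averaging theorem \cite[Theorem 2.5]{DLS}, the sieve estimates
\cite[\S\S3.2, 4.1]{DLS} and the convergence proof \cite[\S4.3]{DLS}.
The whole argument is in \S\S\ref{s:equi}--\ref{s:proof}.

\subsection{The circle method input}
Section~\ref{s:circle} concerns the Hardy--Littlewood formula for
$\bb f(\bb x)=\bnu$, which \cite[Corollary 2.6]{DLS} quotes from the work of
Rydin Myerson. A reader who accepts that formula needs only the statement of
Proposition~\ref{prop:HL}. It rests on an auxiliary inequality, proved in
\cite{RM1,RM2} for $d=2,3$ and in~\cite{RM3} for a Zariski open set of
systems. For the other non-singular systems, \cite{DLS} refers to lecture
notes of Rydin Myerson. To depend only on published results, we prove the
inequality in \S\ref{s:aux} from a theorem of Musta\c t\u a~\cite{Mustata}.
We have not seen those notes and claim no priority for this step.

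\subsection{Previous results}
The closest work is~\cite{DLS}. From it we take the reduction to a count over
$\bnu$, the aim of splitting that count into one-dimensional sums, and the
use of \cite[Theorem 13.2]{Kou} to evaluate them; Lemma~\ref{lem:split} is a
variant of \cite[Lemma 3.7]{DLS}. For $R=1$ and $D=-1$ our factorisation is
the classical description of sums of two squares that underlies Landau's
theorem~\cite{Landau}. Sofos and Visse-Martindale~\cite{SV} had earlier
combined the distribution of such integers with Birch's circle
method~\cite{Birch}. Recently Sofos~\cite{Sofos} saved a power of the
logarithm in the related problem for Brauer symbols $\sum_i(f_i,g_i)$ whose
entries all have the same positive degree. His proof uses the averaging
theorem of~\cite{DLS} and a combined geometric and large sieve.

In \S\ref{s:aux} we adapt to jets Birch's device of intersecting with a
diagonal~\cite{Birch}, and obtain uniformity by the familiar tensor power
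trick. Jet schemes have been used alongside the circle method, for a
different purpose, by Glas and Hase-Liu~\cite{GH}.

\begin{notation}
We write $\e(z)=\exp(2\pi iz)$ and use $|\cdot|$ for the supremum norm.
Powers of $\Zh=\prod_p\Z_p$ carry the Haar probability measure. The
characters of $\Zh^R$ are $\bnu\mapsto\e(\bxi\cdot\bnu)$ with
$\bxi\in(\Q/\Z)^R$, and $q(\bxi)$ denotes the order of $\bxi$. We let
\[
\cc N=\{\bnu\in(\Z\setminus\{0\})^R:\nu_1\cdots\nu_R
\text{ is a norm from }\Q(\sqrt D)\}.
\]
Unless stated otherwise, implied constants depend at most on $\bb f$ and $D$.
\end{notation}

\section{The circle method input}\label{s:circle}

In \S\ref{s:HL} we state the Hardy--Littlewood formula in the form that we
need. It is deduced from Rydin Myerson's minor arc estimate in
\S\ref{s:HLproof}, subject to Lemma~\ref{lem:aux}, which is proved in
\S\ref{s:aux}.

\subsection{The Hardy--Littlewood formula}\label{s:HL}
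Let $r_P(\bnu)=\#\{\bb x\in\Z^{n+1}:|\bb x|\leq P,\ \bb f(\bb x)=\bnu\}$.

\begin{proposition}\label{prop:HL}
There is $\delta=\delta(\bb f)\in(0,1)$ with the following properties.
\begin{enumerate}
\item The push-forward under $\bb f$ of the measure on $\Zh^{n+1}$ has a
density $\mathfrak S\geq0$ of the form
\[
\mathfrak S(\bnu)=\sum_{\bxi\in(\Q/\Z)^R}A(\bxi)\e(-\bxi\cdot\bnu),
\qquad\text{where }\sum_{\bxi}|A(\bxi)|q(\bxi)^\delta<\infty.
\]
\item The push-forward of Lebesgue measure on $[-1,1]^{n+1}$ has a bounded
density $\mathfrak J\geq0$, vanishing outside $\bb f([-1,1]^{n+1})$. It
varies by $O(\eta^\delta)$ on every cube of side $\eta$ that avoids a fixed
finite union of hyperplanes.
\item Uniformly for $P\geq1$ and $\bnu\in\Z^R$ we have
\[
r_P(\bnu)=P^{n+1-dR}
\big(\mathfrak S(\bnu)\mathfrak J(P^{-d}\bnu)+O(P^{-\delta})\big).
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:HL}}\label{s:HLproof}
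As $n+1>R$, the $f_i$ have a non-trivial common complex zero. The Jacobian
condition then shows that they are linearly independent.

Suppose that $d=1$. A unimodular change of variables gives
$\bb f(\bb x',\bb x'')=M\bb x'$, with $M$ a non-singular integer $R\times R$
matrix, and turns $[-1,1]^{n+1}$ into a convex polytope. Let $v(\bb y)$ be
the volume of its slice $\bb x'=M^{-1}\bb y$. Counting lattice points in a
dilated slice gives
\[
r_P(\bnu)=\bb 1_{M\Z^R}(\bnu)\big(P^{n+1-R}v(\bnu/P)+O(P^{n-R})\big).
\]
On each component of the complement of finitely many hyperplanes, the slices
have a fixed combinatorial type and their vertices are affine in $\bb y$, so
that $v$ is a polynomial there. Thus
$\mathfrak S=|\det M|\bb 1_{M\Zh^R}$, which has a finite Fourier series, and
$\mathfrak J=v/|\det M|$ have the required properties.

For the rest of this section let $d\geq2$ and $k=d-1$. For
$\bbe=(\beta_1,\ldots,\beta_R)$ let
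$\bb m_{\bbe}(\bb x_1,\ldots,\bb x_k)$ be the symmetric $k$-linear map with
\[
\bb m_{\bbe}(\bb x,\ldots,\bb x)=k!\,\nabla(\bbe\cdot\bb f)(\bb x).
\]
It depends linearly on $\bbe$. For real $\bbe$, let $\|\bbe\cdot\bb f\|$ be
$1/d!$ times the largest modulus of a $d$th order partial derivative of
$\bbe\cdot\bb f$, and put
\[
\cc A_{\bbe}(X)=\#\{\bb z\in(\Z^{n+1})^k:|\bb z|\leq X,\
|\bb m_{\bbe}(\bb z)|<\|\bbe\cdot\bb f\|X^{d-2}\},\qquad
S(\bal)=\sum_{|\bb x|\leq P}\e(\bal\cdot\bb f(\bb x)).
\]
For $(\bxi,\bth)\in(\Q/\Z)^R\times\R^R$ write
$h=h(\bxi,\bth)=\max\{q(\bxi),|\bth|\}$.

\begin{lemma}[Rydin Myerson]\label{lem:RM}
Suppose that the $f_i$ are linearly independent and that, for some
$\cc C>dR$, we have $\cc A_{\bbe}(X)\ll X^{k(n+1)-2^d\cc C}$ uniformly in
$\bbe\in\R^R$ and $X\geq1$. Fix $\Delta\in(0,1)$ and let $\mathfrak m$ be the
complement in $(\R/\Z)^R$ of $\{\bxi+P^{-d}\bth:h\leq P^\Delta\}$. Then there
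is $\delta_0>0$ such that
\[
\int_{\mathfrak m}|S(\bal)|\dd\bal\ll_{\cc C,\Delta}P^{n+1-dR-\delta_0}.
\]
\end{lemma}

This is the minor arc estimate of~\cite{RM1}: Proposition~3.1 and Lemma~2.3
of that paper supply the two hypotheses of its Lemma~2.2, which gives the
bound. Those results are uniform over boxes in $[-1,1]^{n+1}$ with sides at
most $1$, and $S$ splits into $2^{n+1}$ sums over dilates of such boxes.

\begin{lemma}\label{lem:aux}
Uniformly for $\bbe\in\R^R$ and $X\geq1$ we have
$\cc A_{\bbe}(X)\ll X^{k(n+1)-(n+1-R)}$.
\end{lemma}

Granting this, \eqref{eq:variables} lets us use Lemma~\ref{lem:RM} with
$\cc C=2^{-d}(n+1-R)$. We take $\Delta=1/(2R+4)$ and $Q=P^\Delta$. The
Fourier transforms of the two push-forward measures are
\[
A(\bxi)=\int_{\Zh^{n+1}}\e(\bxi\cdot\bb f(\bb t))\dd\bb t,\qquad
I(\bth)=\int_{[-1,1]^{n+1}}\e(\bth\cdot\bb f(\bb t))\dd\bb t.
\]
Splitting into classes modulo $q(\bxi)$ and comparing sums with integrals
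gives, for $h\leq2Q$,
\begin{equation}\label{eq:major}
S(\bxi+P^{-d}\bth)=P^{n+1}\big(A(\bxi)I(\bth)+O(Q^2/P)\big).
\end{equation}
The set $\{h\leq2Q\}$ has measure $O(Q^{2R+1})$ for the product of counting
and Lebesgue measure, so the term $O(Q^2/P)$ integrates to $O(1/Q)$. For
large $P$ the map $(\bxi,\bth)\mapsto\bxi+P^{-d}\bth$ is injective on this
set, and hence sends $\{Q<h\leq2Q\}$ into $\mathfrak m$. Therefore
\[
\sum_{\bxi}\int_{Q<h\leq2Q}|A(\bxi)I(\bth)|\dd\bth
\ll P^{-\delta_0}+Q^{-1}\ll Q^{-2\delta}
\]
for some $\delta\in(0,1)$ and all large $Q$. Summing dyadically, we find that
$\sum_{\bxi}\int|A(\bxi)I(\bth)|h^\delta\dd\bth$ converges. Since
$A(\bb0)=1$ and $\int|I|>0$, so do $\int|I(\bth)|(1+|\bth|)^\delta\dd\bth$
and $\sum|A(\bxi)|q(\bxi)^\delta$. Fourier inversion now proves (1) and (2),
with $\mathfrak J(\bb y)=\int I(\bth)\e(-\bth\cdot\bb y)\dd\bth$ and no
hyperplanes. Finally, insert Lemma~\ref{lem:RM} and \eqref{eq:major} into
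$r_P(\bnu)=\int S(\bal)\e(-\bal\cdot\bnu)\dd\bal$ and drop the condition
$h\leq Q$ from the main term, at the cost $O(P^{n+1-dR}Q^{-\delta})$. After
decreasing $\delta$ this gives (3). \qed

\subsection{The auxiliary inequality}\label{s:aux}
We first record a standard consequence of Musta\c t\u a's theorem; for the
passage to real points compare~\cite{Saito}. Let
$\cc O_\ell=\CC[t]/(t^\ell)$.

\begin{lemma}\label{lem:mustata}
Let $W\subset\mathbb A^M_\R$ be a non-empty Zariski open set, $\bb g$ a
finite tuple of real polynomials and $\kappa\in\N$. Suppose that
$\{\bb z\in\cc O_\ell^M:\bb z(0)\in W(\CC),\ \bb g(\bb z)=\bb0\}$ has
codimension at least $\kappa\ell$ in $\cc O_\ell^M$ for every $\ell\geq1$.
Then for compact $K\subset W(\R)$, $0<\lambda<\kappa$ and $\eta>0$ we have
\[
\vol\{\bb z\in K:|\bb g(\bb z)|\leq\eta\}\ll_{\bb g,K,\lambda}\eta^\lambda.
\]
\end{lemma}

\begin{proof}
Take a log resolution over $\R$ of the ideal $(\bb g)$ on
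$W$~\cite{Hironaka}. By \cite[Theorem 0.1]{Mustata}, the hypothesis is
equivalent to the inequalities $b_j+1\geq\kappa a_j$, where $a_j$ and $b_j$
are the orders of this ideal and of the Jacobian along the components of the
normal crossings divisor over $\CC$. In suitable coordinates near any real
point of the resolution, $|\bb g|^{-\lambda}\dd\bb z$ therefore pulls back to
a bounded multiple of $\prod_j|y_j|^{b_j-\lambda a_j}\dd\bb y$, with all
exponents greater than $-1$. The resolution is proper, so
$|\bb g|^{-\lambda}$ is integrable over $K$, and the bound follows.
\end{proof}

The next lemma supplies the hypothesis. Put $\rho=n+2-R$.

\begin{lemma}\label{lem:jets}
If $\bbe\in\cc O_\ell^R$ and $\bbe(0)\neq\bb0$, then the cone
$Z(\bbe)=\{\bb z\in(\cc O_\ell^{n+1})^k:\bb m_{\bbe}(\bb z)=\bb0\}$ has
codimension at least $\rho\ell$.
\end{lemma}

\begin{proof}
Let $\bb m=\bb m_{\bbe(0)}$ and
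$\Sigma=\{\bb x\in\CC^{n+1}:\bb m(\bb x,\ldots,\bb x)=\bb0\}$, and say
$\beta_R(0)\neq0$. At a point of $\Sigma$ the Jacobian of $\bb f$ has rank
less than $R$. If $f_1,\ldots,f_{R-1}$ vanish at that point, then so does
$f_R$ by Euler's identity, and the point is $\bb0$. Hence
$\dim\Sigma\leq R-1$, and some linear subspace $U$ of dimension $\rho$ meets
the cone $\Sigma$ only at $\bb0$.

Let $\omega=\e(1/k)$ and let $\bb y(\tau)$ be a non-zero polynomial with
coefficients in $U$, of degree $v<\ell$ and with leading coefficient
$\bb y_v$. The symmetry of $\bb m$ shows that
\[
\bb m\big(\bb y(\omega\tau),\bb y(\omega^2\tau),\ldots,
\bb y(\omega^k\tau)\big)
\]
is invariant under $\tau\mapsto\omega\tau$. It is thus equal to
$\bb G(\tau^k)$ for a polynomial vector $\bb G$ of degree at most $v$. The
coefficient of $\tau^{kv}$ is a root of unity times
$\bb m(\bb y_v,\ldots,\bb y_v)\neq\bb0$. So $\bb G$ is non-zero and vanishes
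to order at most $v$ at $1$, whence $\bb G((1+t)^k)\neq\bb0$ in
$\cc O_\ell^{n+1}$. In other words, the linear map
\[
\bb y\longmapsto\big(\bb y(\omega^j(1+t))\big)_{1\leq j\leq k}
\in(\cc O_\ell^{n+1})^k
\]
is injective, and $\bb m$ has no non-trivial zero on its image, which has
dimension $\rho\ell$. By compactness of the unit sphere in this image, the
same holds for $\bb m_{\bbe(\varepsilon t)}$ when $\varepsilon\neq0$ is
small. Thus $Z(\bbe(\varepsilon t))$ has codimension at least $\rho\ell$. It
is the image of $Z(\bbe)$ under the linear automorphism induced by
$t\mapsto\varepsilon t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:aux}]
Take $W=(\mathbb A^R\setminus\{\bb0\})\times(\mathbb A^{k(n+1)})^{R+1}$ and
\[
\bb g(\bbe',\bb z_0,\ldots,\bb z_R)
=(\bb m_{\bbe'}(\bb z_0),\ldots,\bb m_{\bbe'}(\bb z_R)).
\]
For each $\bbe'\in\cc O_\ell^R$ the zeros of $\bb g$ form the set
$Z(\bbe')^{R+1}$. By Lemma~\ref{lem:jets} we can use
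Lemma~\ref{lem:mustata} with $\kappa=(R+1)\rho$ and $\lambda=\kappa-1$.

As $\cc A_{\bb0}(X)=0$, we may assume by scaling that $|\bbe|=1$. Let $E$ be
the union of the disjoint cubes $X^{-1}(\bb z+[0,1)^{k(n+1)})$ over the
$\bb z$ counted by $\cc A_{\bbe}(X)$. If $|\bbe'-\bbe|\leq1/(2X)$ and
$\bb z_0,\ldots,\bb z_R\in E$, then $|\bb g|\ll1/X$. All these points lie in
the fixed compact set given by $1/2\leq|\bbe'|\leq2$ and $|\bb z_j|\leq2$.
Hence
\[
X^{-R}\vol(E)^{R+1}\ll X^{1-(R+1)\rho},
\]
that is, $X^{-k(n+1)}\cc A_{\bbe}(X)=\vol(E)\ll X^{1-\rho}$.
\end{proof}

\section{Equidistribution of norms}\label{s:equi}

In \S\ref{s:split} we count products of split primes in arithmetic
progressions. In \S\ref{s:factor} we deduce the distribution of $\cc N$, with
the constant already in adelic form. The forms $f_i$ play no part here.

\subsection{Products of split primes}\label{s:split}
We use the Landau--Selberg--Delange theorem in the following form, which is
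\cite[Theorem 13.2]{Kou} with $k=J=\varepsilon=1$.

\begin{lemma}\label{lem:LSD}
Let $g$ be multiplicative with $|g|\leq1$, let $\kappa\in\{0,\frac12\}$ and
let $Q\geq3$. Suppose that
$\sum_{p\leq x}g(p)\log p=\kappa x+O_A(x(\log x)^{-A})$ for all $A>0$ and
$x\geq Q$. Then for $\log y\geq(\log Q)^2$,
\[
\sum_{m\leq y}g(m)=\frac{y(\log y)^{\kappa-1}}{\Gamma(\kappa)}
\prod_p\Big(1-\frac1p\Big)^\kappa\sum_{j\geq0}\frac{g(p^j)}{p^j}
+O\left(\frac{y(\log Q)^2}{(\log y)^{2-\kappa}}\right),
\]
where $1/\Gamma(0)=0$ and the implied constant depends only on those in the
hypothesis.
\end{lemma}

Let $q$ be a positive multiple of $8D$, and let $\chi$ be the non-principal
character modulo $q$ given by $(\frac D\cdot)$. Write
$G_q\subset(\Z/q\Z)^*$ for its kernel and $\cc M_q$ for the set of positive
integers all of whose prime factors satisfy $\chi(p)=1$. In particular, these
integers are coprime to $q$. Put
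\[
C_q(T)=\prod_{p\leq T}\Big(1-\frac1p\Big)^{1/2}
\prod_{\substack{p\leq T\\\chi(p)=1}}\Big(1-\frac1p\Big)^{-1},
\qquad C_q=\lim_{T\to\infty}C_q(T).
\]
The limit exists because $\sum_p\chi(p)/p$ converges, and
$C_q\leq C_{8|D|}\ll1$.

\begin{lemma}\label{lem:split}
For $a\in G_q$, $X\geq4$ and $0\leq y\leq X$ we have
\[
\#\{m\in\cc M_q:m\leq y,\ m\equiv a\ (\mathrm{mod}\ q)\}
=\frac{2C_q}{\varphi(q)}\frac y{\sqrt{\pi\log X}}
+O\left(\frac{q^3y^{2/3}X^{1/3}}{(\log X)^{3/2}}\right).
\]
\end{lemma}

\begin{proof}
If $y\leq\sqrt X$, then the count and the main term are both $O(y)$, and
$y\leq y^{2/3}X^{1/6}$. So let $y>\sqrt X$. For a character $\psi$ modulo
$q$, the completely multiplicative function $g=\psi\bb1_{\cc M_q}$ has
$g(p)=\frac12(\psi(p)+\psi\chi(p))$. By the Siegel--Walfisz theorem,
Lemma~\ref{lem:LSD} applies uniformly with $Q=\exp(q)$. If $\psi$ is
principal or $\psi=\chi$, then $\kappa=\frac12$ and $g=\bb1_{\cc M_q}$.
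Otherwise $\kappa=0$. By orthogonality the count is
\[
\frac{2C_q}{\varphi(q)}\frac y{\sqrt{\pi\log y}}
+O\left(\frac{q^3y}{(\log y)^{3/2}}\right),
\]
this being trivial when $\log y<q^2$. To finish, use
$(\log y)^{-1/2}=(\log X)^{-1/2}+O((\log X)^{-3/2}\log(X/y))$ and
$1+\log(X/y)\ll(X/y)^{1/3}$.
\end{proof}

\subsection{The factorisation}\label{s:factor}
Fix an admissible $\bb s$. For $T\geq8|D|$ let $\Omega_T$ be the set of
$\bnu\in\Zh^R$ such that $v_p(\nu_1\cdots\nu_R)<\infty$ for all $p\leq T$ and
\[
(D,\nu_1\cdots\nu_R)_p=1\quad\forall p\leq T,\qquad
\bigg(\frac D{s_i\nu_i/\prod_{p\leq T}p^{v_p(\nu_i)}}\bigg)=1\quad\forall i.
\]
For a continuous function $F$ on $\Zh^R$ put
\[
\Lambda_T(F)=\prod_{p\leq T}\Big(1-\frac1p\Big)^{-R/2}
\int_{\Omega_T}F(\bnu)\dd\bnu.
\]
By an \emph{$X$-box} we mean a set
$\cc B=\{\bnu\in\R^R:y_i<s_i\nu_i\leq z_i\ \forall i\}$ with
$0\leq y_i\leq z_i\leq X$.

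\begin{proposition}\label{prop:equi}
Let $F:\Zh^R\to\CC$ be periodic modulo $q$, with $|F|\leq1$. Then the limit
$\Lambda(F)=\lim_{T\to\infty}\Lambda_T(F)$ exists, and for $X\geq4$ and every
$X$-box $\cc B$ we have
\[
\sum_{\bnu\in\cc N\cap\cc B}F(\bnu)
=\left(\frac2{\sqrt{\pi\log X}}\right)^R
\left(\Lambda(F)\vol(\cc B)+O\Big(\frac{q^{5R}X^R}{\log X}\Big)\right).
\]
\end{proposition}

\begin{proof}
Replacing $q$ by $8|D|q$, we may assume that $8D\mid q$. We use three facts
from \cite[Chapters II--IV]{SerreCourse}. A non-zero rational $x$ is a norm
if and only if its Hilbert symbol with $D$ is trivial at every place. For
$p\nmid q$ we have $(D,x)_p=\chi(p)^{v_p(x)}$. For $p\mid q$, every element
of $1+q\Z_p$ is a square.

Let $\cc U$ be the set of $\bb u\in\N^R$ such that $v_p(u_1\cdots u_R)$ is
zero when $\chi(p)=1$ and even when $\chi(p)=-1$. Then
\begin{equation}\label{eq:sparse}
\sum_{\bb u\in\cc U}(u_1\cdots u_R)^{-2/3}
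=\prod_{p\mid q}(1-p^{-2/3})^{-R}\prod_{\chi(p)=-1}\big(1+O(p^{-4/3})\big)
\ll q^R.
\end{equation}
For $\bb u\in\cc U$ and $\bb a\in G_q^R$ let
\[
w(\bb u,\bb a)=
\begin{cases}
F(s_1u_1a_1,\ldots,s_Ru_Ra_R),&
\text{if }\big(D,\prod_is_iu_ia_i\big)_p=1\text{ for all }p\mid q,\\
0,&\text{otherwise.}
\end{cases}
\]
By the third fact this does not depend on the lifts of the $a_i$. We shall
express both the sum and the integral in terms of the absolutely convergent
series
\[
\sigma=\sum_{\bb u\in\cc U}\sum_{\bb a\in G_q^R}
\frac{w(\bb u,\bb a)}{u_1\cdots u_R}.
\]

\emph{The sum.} Each $\bnu\in\Z^R\cap\cc B$ factors uniquely as
$\nu_i=s_iu_im_i$, where $m_i\in\cc M_q$ and $u_i\in\N$ has no prime factor
with $\chi(p)=1$. The class $a_i$ of $m_i$ modulo $q$ lies in $G_q$. The norm
condition holds at the real place because $\bb s$ is admissible. At the
primes $p\nmid q$ it says that $\bb u\in\cc U$, and at the primes $p\mid q$
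it is the condition in the definition of $w$. Hence
\[
\sum_{\bnu\in\cc N\cap\cc B}F(\bnu)
=\sum_{\bb u\in\cc U}\sum_{\bb a\in G_q^R}w(\bb u,\bb a)\prod_{i=1}^R
\#\Big\{m\in\cc M_q:\frac{y_i}{u_i}<m\leq\frac{z_i}{u_i},\
m\equiv a_i\ (\mathrm{mod}\ q)\Big\}.
\]
By Lemma~\ref{lem:split}, whatever the size of $u_i$, the $i$th factor is
\[
\frac2{\sqrt{\pi\log X}}\left(\frac{C_q}{\varphi(q)}\frac{z_i-y_i}{u_i}
+O\Big(\frac{q^3Xu_i^{-2/3}}{\log X}\Big)\right),
\]
and the first term in the bracket is $O(Xu_i^{-2/3})$. Multiplying out, and
using \eqref{eq:sparse} and $\#G_q\leq q$, we obtain the stated formula with
$(C_q/\varphi(q))^R\sigma$ in place of $\Lambda(F)$.

\emph{The integral.} Let $T\geq q$, so that we may integrate over
$\prod_{p\leq T}\Z_p^R$. Outside a null set, $\bnu$ factors uniquely as
$\nu_i=s_iu_im_i\varepsilon_i$, where $u_i,m_i$ are as before but have no
prime factor above $T$, and $\varepsilon_i\in\prod_{p\leq T}\Z_p^*$. Let
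$a_i$ be the class of $m_i\varepsilon_i$ modulo $q$. The $i$th Kronecker
symbol in the definition of $\Omega_T$ is $\chi(\varepsilon_i)=\chi(a_i)$, so
these symbols impose $\bb a\in G_q^R$. The Hilbert symbols at $p\nmid q$
again impose $\bb u\in\cc U$. When both conditions hold we have
$\bb1_{\Omega_T}(\bnu)F(\bnu)=w(\bb u,\bb a)$.

The set of $\nu_i$ with prescribed $u_i,m_i,a_i$ has measure
$(u_im_i\varphi(q))^{-1}\prod_{p\leq T}(1-1/p)$. Summing this over $m_i$ and
multiplying by $\prod_{p\leq T}(1-1/p)^{-1/2}$ gives
$C_q(T)/(\varphi(q)u_i)$. Therefore
\[
\Lambda_T(F)=\left(\frac{C_q(T)}{\varphi(q)}\right)^R
\sum_{\substack{\bb u\in\cc U\\p\mid u_1\cdots u_R\Rightarrow p\leq T}}\,
\sum_{\bb a\in G_q^R}\frac{w(\bb u,\bb a)}{u_1\cdots u_R},
\]
which tends to $(C_q/\varphi(q))^R\sigma$ as $T\to\infty$.
\end{proof}

\section{Proof of the asymptotic}\label{s:proof}

We now sum the Hardy--Littlewood formula over $\cc N$. The singular series is
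treated in \S\ref{s:series}, where the constants $\gamma(\bb s)$ appear, and
the proof is completed in \S\ref{s:end}.

\subsection{Averaging the singular series}\label{s:series}
Let $\delta$ be as in Proposition~\ref{prop:HL}.

\begin{lemma}\label{lem:series}
For admissible $\bb s$ the limit $\gamma(\bb s)$ exists, and for $X\geq4$ and
every $X$-box $\cc B$,
\[
\sum_{\bnu\in\cc N\cap\cc B}\mathfrak S(\bnu)
=\left(\frac2{\sqrt{\pi\log X}}\right)^R
\left(\gamma(\bb s)\vol(\cc B)
+O\Big(\frac{X^R}{(\log X)^{\delta/(5R)}}\Big)\right).
\]
\end{lemma}

\begin{proof}
The case $F=1$ of Proposition~\ref{prop:equi} gives $\Lambda_T(1)\ll1$ and
$\#(\cc N\cap\cc B)\ll X^R(\log X)^{-R/2}$. It follows that, for any $F$ as
in that proposition, $\Lambda_T(F)\ll1$ and the $O$-term is also $O(X^R)$.
The $O$-term is thus
\[
\ll X^R\min\{1,q^{5R}/\log X\}\leq X^Rq^\delta(\log X)^{-\delta/(5R)}.
\]
Apply this to $F_{\bxi}(\bnu)=\e(-\bxi\cdot\bnu)$ with $q=q(\bxi)$, multiply
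by $A(\bxi)$ and sum over $\bxi$. By Proposition~\ref{prop:HL}(1) the errors
have the stated total, and dominated convergence gives
\[
\sum_{\bxi}A(\bxi)\Lambda(F_{\bxi})=\lim_{T\to\infty}\Lambda_T(\mathfrak S).
\]
Since $\mathfrak S$ is the density of the push-forward measure,
$\int_{\Omega_T}\mathfrak S$ is the measure of
$\{\bb t\in\Zh^{n+1}:\bb f(\bb t)\in\Omega_T\}$. So $\Lambda_T(\mathfrak S)$
is precisely the expression whose limit defines $\gamma(\bb s)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{s:end}
Let $N_0(P)=\#\{\bb x\in\Z^{n+1}:|\bb x|\leq P,\ \bb f(\bb x)\in\cc N\}$.
Fix $b\geq4$ with $|\bb f|\leq b$ on $[-1,1]^{n+1}$. For $P\geq2$ put
$X=bP^d$ and $L=\log X$. By Proposition~\ref{prop:HL}(3),
\begin{equation}\label{eq:N0}
N_0(P)=P^{n+1-dR}\sum_{\bnu\in\cc N,\ |\bnu|\leq X}
\mathfrak S(\bnu)\mathfrak J(P^{-d}\bnu)+O(P^{n+1-\delta}).
\end{equation}
Every $\bnu\in\cc N$ has an admissible vector of signs $\bb s$. Fix such an
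$\bb s$ and cut $\{\bb y:0<s_iy_i\leq b\ \forall i\}$ into $K^R$ half-open
cubes $\cc Q$ of side $b/K$. Let $\mathfrak J^-_{\cc Q}$ and
$\mathfrak J^+_{\cc Q}$ be the infimum and supremum of $\mathfrak J$ on
$\cc Q$. The integral of $\mathfrak J$ over the union of the cubes is
$\gamma_\infty(\bb s)$, and any hyperplane meets $O(K^{R-1})$ of them. Hence
Proposition~\ref{prop:HL}(2) gives
\[
\sum_{\cc Q}\mathfrak J^\pm_{\cc Q}\vol(\cc Q)
=\gamma_\infty(\bb s)+O(K^{-\delta}).
\]
As $\mathfrak S\geq0$, the contribution of $\bb s$ to the sum in
\eqref{eq:N0} lies between the two quantities
\[
\sum_{\cc Q}\mathfrak J^\pm_{\cc Q}
\sum_{\bnu\in\cc N\cap P^d\cc Q}\mathfrak S(\bnu)
=\left(\frac{2P^d}{\sqrt{\pi L}}\right)^R
\Big(\gamma(\bb s)\gamma_\infty(\bb s)
+O\big(K^{-\delta}+K^RL^{-\delta/(5R)}\big)\Big),
\]
which we have evaluated by Lemma~\ref{lem:series}. Choose
$K=\lceil L^{\delta/(10R^2)}\rceil$ and $c=\delta^2/(10R^2)$. Summing over
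$\bb s$ and using $L=d\log P+O(1)$, we obtain
\begin{equation}\label{eq:affine}
N_0(P)=\left(\frac2{\sqrt{\pi d}}\right)^R\frac{P^{n+1}}{(\log P)^{R/2}}
\big(\gamma+O((\log P)^{-c})\big).
\end{equation}

Now let $P=B^{1/(n+1)}$, where we may assume that $B$ is large. The points
with $f_1\cdots f_R=0$ contribute $O(P^n)$ to $N(B)$. Since $dR$ is even, the
condition $\bb f(\bb x)\in\cc N$ is unchanged when $\bb x$ is multiplied by a
non-zero integer. M\"obius inversion therefore gives
\[
N(B)=\frac12\sum_{\ell\leq P}\mu(\ell)N_0(P/\ell)+O(P^n).
\]
The terms with $\ell>\sqrt P$ contribute $O(P^{n+1-n/2})$, by the bound
$N_0(P/\ell)\ll(P/\ell)^{n+1}$. For the others we use \eqref{eq:affine},
together with
$(\log(P/\ell))^{-R/2}=(\log P)^{-R/2}(1+O(\log\ell/\log P))$. This yields
\[
N(B)=\frac1{2\zeta(n+1)}\left(\frac2{\sqrt{\pi d}}\right)^R
\frac{P^{n+1}}{(\log P)^{R/2}}\big(\gamma+O((\log P)^{-c})\big),
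\]
and the theorem follows from $\log P=(\log B)/(n+1)$. \qed

\end{document}
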